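\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\diag}{\mathrm{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}
\newcommand{\sh}{$^*$-ho\-mo\-mor\-phism}

\begin{document}

\title{Reflections, proper infiniteness and $K_1$-injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Blanchard, Rohde and
R\o rdam that links $K_1$-injectivity of properly infinite \Cs s to
proper infiniteness of $C(X)$-algebras and of pull-backs, and reduces
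all three problems to the free product $\Oi \ast \Oi$. The proof makes
no use of $K_0$. Its main step is to write down, as a product of four
reflections, a unitary that was previously obtained from Cuntz's
classification of properly infinite projections.
\end{abstract}

\section{Introduction}

This note is about three questions on unital properly infinite \Cs s:
whether they are all $K_1$-injective, whether they are closed under
pull-backs, and whether proper infiniteness passes from the fibres of a
unital $C(X)$-algebra to the algebra itself. Blanchard, Rohde and
R\o rdam, \cite[Theorem~5.5]{BRR}, proved that these questions have the
same answer, and that the answer can be read off in three ways from the
unital full free product $\Oi \ast \Oi$. We give a shorter and more
elementary proof of the equivalence of these six statements
(Theorem~\ref{thm:main}).

The subject begins with Cuntz, \cite{Cu2}, who showed that unital simple
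purely infinite \Cs s are $K_1$-injective. Criteria for
$K_1$-injectivity in the properly infinite case go back to Cuntz and
Higson, \cite{CH}; see \cite[Section~2]{Sz} for a recent application.
Blanchard, \cite{Bl}, showed that the Cuntz--Toeplitz algebra
$\mathcal{T}_2$ can take the place of $\Oi$ in the free product. Very
recently Ravnanger, R\o rdam and Toyota, \cite{RRT}, proved that the
common answer to the three questions is negative. Their argument uses
the theorem of \cite{BRR}, and \cite{Bl} relies on the lemmas behind it.
The proof in \cite{BRR} is the only one that we know of.

That proof rests on Cuntz's theorem that full properly infinite
projections are classified by $K_0$. From it the authors derive an
extension lemma for partial isometries, then a sufficient condition for
two projections to be homotopic, and then two auxiliary lists of
equivalent conditions, one of which also requires that the unitary group
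of $\Oi$ be connected (see \cite[2.3--2.5, 4.3 and 5.1]{BRR}). They also
treat one implication by means of a field over the circle, but this step
is not logically necessary.

We work with isometries in place of projections, and replace this chain
of results by two observations. The first is that the unitary needed to
glue isometries in a pull-back is the corner of a product of four
reflections in the $2 \times 2$ matrices (Lemma~\ref{lm:four}). Its
existence and the vanishing of its $K_1$-class are then seen at the same
time. The second is that, given a unitary $u$, one can map $\Oi \ast \Oi$
onto the algebra generated by a copy of $\Oi$ and its conjugate by $u$.
A homotopy of projections in the free product, followed by a reflection,
then deforms $u$ to a unitary that fixes an isometry. The theorem follows
from a single cycle of six implications, three of which are immediate.

The other ingredients are not new, though we include their proofs. The
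reflections are those of Householder, \cite{Ho}, with coefficients in a
\Cs, and the two middle factors in Lemma~\ref{lm:four} multiply to the
unitary dilation of Halmos, \cite{Ha}. Lemma~\ref{lm:fix} is a form of an
argument of Cuntz, \cite{Cu2}; see also \cite[Exercise~8.11]{RLL}. From
\cite{BRR} we take the ideas of gluing by a lifted unitary, of covering
$X$ by finitely many closed sets, of comparing a projection with its
conjugate by $u$, and of transporting homotopies from the free product.
No result of \cite{BRR} or \cite{RRT} is used in the proof.

\section{Isometries and reflections} \label{sec:refl}

Throughout, \Cs s and \sh s are unital, and ideals are closed and
two-sided. We write $\cU(A)$ for the unitary group of $A$ and $\cU^0(A)$
for the component of the identity. The class $[u] \in K_1(A)$ of a
unitary $u \in A$ is zero precisely when
$\diag(u,1,\dots,1) \in \cU^0(M_n(A))$ for some $n$. The algebra $A$ is
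\emph{$K_1$-injective} if $[u]=0$ implies $u \in \cU^0(A)$.

We call a rectangular matrix $x$ over $A$ an \emph{isometry} if $x^*x$ is
an identity matrix, and we call $x$ and $y$ \emph{orthogonal} if
$x^*y=0$. Thus a row is an isometry exactly when its entries are pairwise
orthogonal isometries. If $x^*x$ is invertible, then $x(x^*x)^{-1/2}$ is
an isometry.

The algebra $A$ is \emph{properly infinite} if it contains two orthogonal
isometries $a$ and $b$; the zero algebra is allowed. In that case
$a, ba, b^2a, \dots$ are pairwise orthogonal isometries. So there is a
\sh{} $\Oi \to A$, where $\Oi$ is the universal \Cs{} generated by
pairwise orthogonal isometries $s_1,s_2,\dots$.

We shall quote three standard facts.
\begin{itemize}
\item[(a)] Projections $p,q \in A$ are homotopic, written $p \sim_h q$,
if and only if $p=wqw^*$ for some $w \in \cU^0(A)$,
\cite[Proposition~2.2.6]{RLL}.
\item[(b)] A surjective \sh{} $A \to B$ maps $\cU^0(A)$ onto $\cU^0(B)$,
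\cite[Lemma~2.1.7]{RLL}.
\item[(c)] For each non-zero $e \in \Oi$ there are $c,d \in \Oi$ with
$ced=1$, \cite{Cu1}. In particular, $\Oi$ is simple.
\end{itemize}
If $e$ in (c) is a projection and $x=ed$, then $1 \le \|c\|^2x^*x$. Hence
$a=x(x^*x)^{-1/2}$ is an isometry with $ea=a$.

\begin{lemma} \label{lm:refl}
Let $x$ and $y$ be orthogonal $m \times n$ isometries over $A$. The
\emph{reflection}
$$R(x,y) = 1-(x-y)(x-y)^*$$
belongs to $\cU^0(M_m(A))$. Acting by left multiplication, it maps $x$ to
$y$, and it fixes every column that is orthogonal to both $x$ and $y$.
\end{lemma}

\begin{proof}
Since $(x-y)^*(x-y)=2$, we have $R(x,y)=1-2e$ for a projection $e$. The
unitaries $1-e+\exp(i\pi t)e$, $t \in [0,1]$, join it to $1$. The
identity $(x-y)^*x=1$ gives $R(x,y)x=y$, and the last claim is clear.
\end{proof}

\noindent The next lemma takes the place of the $K_0$-argument in
\cite[Lemma~2.4~(i)]{BRR}.

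\begin{lemma} \label{lm:four}
Let $a=(a_1,a_2,a_3)$ and $b=(b_1,b_2,b_3)$ be rows of pairwise
orthogonal isometries in $A$. Then there is $u \in \cU(A)$ with $[u]=0$,
$ua_1=b_1$ and $ua_2=b_2$.
\end{lemma}

\begin{proof}
Consider the following reflections in $M_2(A)$, the third of which comes
from a pair of $2 \times 3$ isometries:
\begin{align*}
R_1 &= R\left(\binom{0}{1},\binom{a_3}{0}\right), &
R_2 &= R\left(\binom{1}{0},\binom{0}{1}\right), \\
R_3 &= R\left(\binom{0}{a},\binom{b}{0}\right), &
R_4 &= R\left(\binom{b_3}{0},\binom{0}{1}\right).
\end{align*}
By Lemma~\ref{lm:refl} they act as follows, where $j=1,2$:
\begin{gather*}
\binom{0}{1} \overset{R_1}{\longmapsto} \binom{a_3}{0}
\overset{R_2}{\longmapsto} \binom{0}{a_3}
\overset{R_3}{\longmapsto} \binom{b_3}{0}
\overset{R_4}{\longmapsto} \binom{0}{1}, \\
\binom{a_j}{0} \overset{R_1}{\longmapsto} \binom{a_j}{0}
\overset{R_2}{\longmapsto} \binom{0}{a_j}
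\overset{R_3}{\longmapsto} \binom{b_j}{0}
\overset{R_4}{\longmapsto} \binom{b_j}{0}.
\end{gather*}
By the first line, the unitary $W=R_4R_3R_2R_1$ fixes $\binom{0}{1}$, and
hence so does $W^*$. Thus $W=\diag(u,1)$ for some $u \in \cU(A)$. The
second line says that $ua_j=b_j$. Finally, $[u]=0$ because
$W \in \cU^0(M_2(A))$.
\end{proof}

\begin{lemma} \label{lm:fix}
Let $A$ be properly infinite, and let $v \in \cU(A)$ satisfy $[v]=0$. If
$va=a$ for some isometry $a \in A$, then $v \in \cU^0(A)$.
\end{lemma}

\begin{proof}
Choose $n$ and a path of unitaries $z_t \in M_n(A)$ from $1$ to
$\diag(v,1,\dots,1)$. Choose pairwise orthogonal isometries
$c_1,\dots,c_n \in A$, and put
$$r_1 = 1-aa^*+ac_1a^*, \qquad r_j = ac_j \quad (2 \le j \le n).$$
The row $r=(r_1,\dots,r_n)$ is an isometry. Hence $1+r(z_t-1)r^*$ is a
path of unitaries in $A$ from $1$ to $1+r_1(v-1)r_1^*$. The latter
element equals $v$, because $(v-1)a=0$ and $a^*(v-1)=0$.
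\end{proof}

\section{Pull-backs, $C(X)$-algebras and $K_1$-injectivity}
\label{sec:main}

Let $X$ be a compact Hausdorff space. A unital \emph{$C(X)$-algebra} is a
\Cs{} $A$ together with a \sh{} from $C(X)$ into its centre. For a closed
set $Y \subseteq X$, let $I_Y$ be the ideal of $A$ generated by the
functions that vanish on $Y$, and put $A_Y=A/I_Y$. For $Y=\{x\}$ we write
$I_x$ and $A_x$, and call $A_x$ the \emph{fibre} at $x$.

The unital full free product $\Oi \ast \Oi$ comes with \sh s
$\iota_1,\iota_2 \colon \Oi \to \Oi \ast \Oi$. For any two \sh s
$\varphi_1,\varphi_2 \colon \Oi \to B$ there is a \sh{}
$\varphi \colon \Oi \ast \Oi \to B$ with
$\varphi \circ \iota_k=\varphi_k$ for $k=1,2$. Taking both $\varphi_k$ to
be the identity shows that $\iota_1$ and $\iota_2$ are injective.

\begin{example}[{\cite[Example~4.1]{BRR}}] \label{ex:A}
Consider the $C([0,1])$-algebra
$$\cA = \{f \in C([0,1],\Oi \ast \Oi) : f(0) \in \iota_1(\Oi), \
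f(1) \in \iota_2(\Oi)\}.$$
If $f \in \cA$ vanishes at $t$, then $f$ is a limit of products $gf$ with
$g \in C([0,1])$ and $g(t)=0$. So $I_t$ is the kernel of evaluation at
$t$. The fibres are therefore $\Oi$ at the end points and $\Oi \ast \Oi$
elsewhere, and all of them are properly infinite.
\end{example}

\begin{theorem}[Blanchard--Rohde--R\o rdam] \label{thm:main}
Each of the following statements implies all the others.
\begin{enumerate}
\item All unital properly infinite \Cs s are $K_1$-injective.
\item A unital $C(X)$-algebra over any compact Hausdorff space $X$ is
properly infinite as soon as all its fibres are.
\item If $A_1$ and $A_2$ are unital and properly infinite, and
$\pi_k \colon A_k \to B$, $k=1,2$, are surjective \sh s, then the
pull-back
$$\{(c_1,c_2) \in A_1 \oplus A_2 : \pi_1(c_1)=\pi_2(c_2)\}$$
is properly infinite.
\item One has $\iota_1(p) \sim_h \iota_2(q)$ in $\Oi \ast \Oi$ for some
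projections $p,q \in \Oi \setminus \{0,1\}$.
\item The algebra $\cA$ of Example~\ref{ex:A} is properly infinite.
\item The free product $\Oi \ast \Oi$ is $K_1$-injective.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (vi) holds because $\Oi \ast \Oi$ is properly infinite.

\smallskip
(vi) $\Rightarrow$ (iii). Lemma~\ref{lm:four} and (vi) give
$u \in \cU^0(\Oi \ast \Oi)$ with
\begin{equation} \label{eq:u}
u\,\iota_1(s_j)=\iota_2(s_j), \qquad j=1,2.
\end{equation}
Choose \sh s $\sigma_k \colon \Oi \to A_k$, and let
$\varphi \colon \Oi \ast \Oi \to B$ satisfy
$\varphi \circ \iota_k=\pi_k \circ \sigma_k$. By (b), $\varphi(u)$ lifts
to a unitary $w \in A_1$. The elements
$(w\sigma_1(s_j),\sigma_2(s_j))$, $j=1,2$, are orthogonal isometries, and
they lie in the pull-back by \eqref{eq:u}.

\smallskip
(iii) $\Rightarrow$ (ii). Let $A$ be a unital $C(X)$-algebra with
properly infinite fibres, and let $x \in X$. Lift a $1 \times 2$ isometry
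over $A_x$ to a row $a$ over $A$, so that $a^*a-1 \in M_2(I_x)$. As $Y$
runs through the closed neighbourhoods of $x$, the ideals $I_Y$ form an
upward directed family whose union is dense in $I_x$. For some such $Y$,
the image $y$ of $a$ over $A_Y$ therefore satisfies $\|y^*y-1\|<1$. Then
$y(y^*y)^{-1/2}$ is a $1 \times 2$ isometry, so $A_Y$ is properly
infinite. By compactness, $X$ is covered by closed sets $Y_1,\dots,Y_n$
with every $A_{Y_k}$ properly infinite.

For any ideals $I$ and $J$, the algebra $A/(I \cap J)$ is the pull-back
of $A/I$ and $A/J$ over $A/(I+J)$. By (iii) and induction,
$A/(I_{Y_1} \cap \dots \cap I_{Y_n})$ is properly infinite. An
intersection of finitely many ideals equals their closed product. Here
the product is zero, since $f_1 \cdots f_n=0$ whenever each
$f_k \in C(X)$ vanishes on $Y_k$. Thus $A$ is properly infinite.

\smallskip
(ii) $\Rightarrow$ (v) follows from Example~\ref{ex:A}.

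\smallskip
(v) $\Rightarrow$ (iv). Let $f,g \in \cA$ be orthogonal isometries. Then
$t \mapsto f(t)f(t)^*$ is a path of projections from $\iota_1(\Oi)$ to
$\iota_2(\Oi)$. None of these projections is $0$ or $1$, because
$f(t)f(t)^*$ fixes $f(t)$ and annihilates $g(t)$.

\smallskip
(iv) $\Rightarrow$ (i). Let $A \ne 0$ be properly infinite, and regard
$\Oi$ as a unital subalgebra of $A$. By (c), applied to $q$ and to $1-p$,
there are isometries $a,b \in \Oi$ with $qa=a$ and $pb=0$.

Let $u \in \cU(A)$. The inclusion $\Oi \subseteq A$ and its conjugate
$c \mapsto ucu^*$ induce a \sh{} $\Oi \ast \Oi \to A$, which takes the
homotopy in (iv) to a homotopy $p \sim_h uqu^*$. By (a) there is
$w \in \cU^0(A)$ with $pwu=wuq$. The isometry $wua$ is then fixed by $p$,
so it is orthogonal to $b$. By Lemma~\ref{lm:refl}, the unitary
$w_u=R(wua,b)\,w$ belongs to $\cU^0(A)$ and satisfies
$$w_u\,u\,a=b.$$
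The isometries $a$ and $b$ do not depend on $u$, so the case $u=1$ gives
$w_1 \in \cU^0(A)$ with $w_1a=b$. Hence $v=w_1^*w_uu$ is homotopic to $u$
and satisfies $va=a$. If $[u]=0$, then Lemma~\ref{lm:fix} shows that $v$,
and therefore $u$, lies in $\cU^0(A)$.
\end{proof}

\begin{remark} \label{rem:iv}
In the arXiv version of \cite{BRR}, statement (iv) introduces both $p$
and $q$, but is printed with $\iota_2(p)$ in place of $\iota_2(q)$. The
proof above covers this reading too. Indeed, \eqref{eq:u} and (a) show
that (vi) implies (iv) with $p=q=s_1s_1^*$.
\end{remark}

\section{Concluding remarks}

The unitary of Lemma~\ref{lm:four} has a closed form. With
$v=\sum_{j=1}^3 b_ja_j^*$, the product $R_4(R_3R_2)R_1$ reads
$$\begin{pmatrix} 1-b_3b_3^* & b_3 \\ b_3^* & 0 \end{pmatrix}
\begin{pmatrix} v & 1-vv^* \\ 1-v^*v & v^* \end{pmatrix}
\begin{pmatrix} 1-a_3a_3^* & a_3 \\ a_3^* & 0 \end{pmatrix},$$
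and its upper left entry is
\begin{equation} \label{eq:formula}
u = b_1a_1^*+b_2a_2^*+b_3v^*a_3^*+b_3(1-v^*v)+(1-vv^*)a_3^*.
\end{equation}

Now take $a_j=\iota_1(s_j)$ and $b_j=\iota_2(s_j)$. Statement (vi)
implies that $u \in \cU^0(\Oi \ast \Oi)$, and this in turn implies (iv),
as in Remark~\ref{rem:iv}. So the six statements hold if and only if this
one unitary is homotopic to $1$. A test unitary of the same kind in
$\mathcal{T}_2 \ast \mathcal{T}_2$ was obtained in \cite[Section~4]{Bl},
by an appeal to Cuntz's theorem.

According to \cite[Theorem~1.1]{RRT}, statement (i) is false. It follows
that \eqref{eq:formula} is an explicit unitary in $\Oi \ast \Oi$ that is
not homotopic to $1$, although $\diag(u,1)$ is a product of four
reflections.

\end{document}
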